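\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}_{\mu,\omega}}
\newcommand{\cB}{\mathcal{B}_{\mu,t}}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Inhomogeneous approximation and Lebesgue density]{Inhomogeneous
Diophantine Approximation and Lebesgue Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the points approximated to order
$\mu>1$ by an irrational rotation, in every residue class and in both senses of
time, form a set of Hausdorff dimension $1/\mu$. The same argument yields the
inhomogeneous Jarn\'ik theorem, and we revisit the application of both results
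to polygonal billiards.
\end{abstract}
\maketitle

\section{Introduction}

In two independent articles published in 2003, Bugeaud \cite{B} and Schmeling
and Troubetzkoy \cite{ST} proved that for every irrational $\omega$ and every
$\mu>1$ the set of $t\in\Sone=\R/\Z$ for which
\begin{equation}\label{main}
\|t+p\omega\|<|p|^{-\mu}
\end{equation}
has infinitely many integer solutions $p$ has Hausdorff dimension $1/\mu$. We
write $\|\cdot\|$ for the distance to the nearest integer. An earlier lower
bound of Bernik and Dodson \cite{BD} depended on the Diophantine type of
$\omega$. With billiards in mind, Schmeling and Troubetzkoy proved more: the
dimension is unchanged if one requires infinitely many solutions of each sign
in each residue class modulo $m$ \cite[Theorem 3.2]{ST}. The purpose of this
article is to give a simple proof of that theorem.

The difficulty is the lower bound. The proof in \cite{ST} uses continued
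fractions and equidistribution to build a Cantor set along a rapidly growing
sequence, puts a measure on it, and estimates the measure of intervals of all
sizes. Liao and Rams \cite{LR} treat general error functions by a construction
of the same kind; see also \cite{KRW}. Alternatively one can quote the mass
transference principle of Beresnevich and Velani \cite{BV}, in a form which
includes Falconer's large intersection property \cite{F} so as to handle the
residue classes together. The work then lies in the proof of the principle.
New proofs of such principles have been given by Hussain and Simmons \cite{HS}
using a tree of measures, by Persson \cite{P} using Riesz energies, and by
Eriksson-Bique \cite{E} and He \cite{H} using Hausdorff content. The last two
articles are the closest to this one.

We argue as follows. If the set had finite $1/\mu$--dimensional measure, an
efficient cover would leave uncovered a compact set $K$ of positive length. At
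almost every point of $K$, the cover occupies only $o(r^\mu)$ of the
$r$--neighborhood of the point. But by Dirichlet's theorem, for arbitrarily
small $r$ this neighborhood contains one of the arcs \eqref{main}, of length
comparable to $r^\mu$. That arc is too long to be covered, so it meets $K$ in
positive length. Repeating the step inside it produces a well approximable point
which the cover has missed.

Thus one follows a single sequence of nested arcs. No measure is built on the
well approximable set, there are no growth conditions or intermediate scales,
and the orbit of $\omega$ need not be shown to be equidistributed or separated.
Residue classes and signs cost nothing, since each step may use a different one.
The only facts we take for granted are Dirichlet's theorem and the elementary
properties of Lebesgue measure.

In Theorem~\ref{thmA} we obtain the dimension formula in this way. The proof
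treats all moduli at once and shows that the critical Hausdorff measure is
infinite. In Theorem~\ref{thmB} we fix $t$ and vary $\omega$, and recover
Levesley's inhomogeneous Jarn\'ik theorem \cite{L} with the congruence conditions
of \cite[Theorem 3.5]{ST}. The refinements also follow from the general theory
in \cite{H}; our contribution is the proof.

Section~\ref{sec2} contains the density argument and the billiard notation.
Section~\ref{sec3} contains the two approximation theorems; the whole proof of
the main one consists of Lemmas~\ref{atoms}, \ref{key} and \ref{dirichlet} and
the two paragraphs after Lemma~\ref{dirichlet}. In Section~\ref{sec4}, which is
not needed for that proof, we return to billiards. The geometric ideas there are
those of \cite{GT,ST}.

\section{Preliminaries}\label{sec2}

\subsection{Dimension and density}
We write $|Y|$ for the Lebesgue measure of $Y\subset\Sone$ and $B(x,r)$ for the
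open arc of radius $r$ about $x$. The Hausdorff measure $\cH^s(Y)$ is the limit
as $\delta\to0$ of the infimum of $\sum|U_i|^s$ over all countable covers of $Y$
by open arcs $U_i$ of length at most $\delta$. It is infinite for $s<\dim_HY$ and
zero for $s>\dim_HY$. For such a cover
$\sum|U_i|\le\delta^{1-s}\sum|U_i|^s$ when $s<1$. Hence if $0<s<1$ and
$\cH^s(Y)<\infty$, then $Y$ has a cover by open arcs with
\begin{equation}\label{cover}
\sum_i|U_i|^s<\infty\qquad\text{and}\qquad\sum_i|U_i|<1 .
\end{equation}

The first lemma is the easiest case of Lebesgue's theorem that a singular measure
has derivative zero almost everywhere. We include the standard proof.

\begin{lemma}\label{atoms}
If $\nu$ is a finite measure carried by a countable subset of $\Sone$, then
$\nu(B(x,r))=o(r)$ as $r\to0$ for Lebesgue almost every $x$.
\end{lemma}

\begin{proof}
Fix $\eta,\e>0$. Delete finitely many atoms to get a measure $\nu'$ of total mass
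less than $\e$, and let $V$ be the union of the open arcs $B$ with
$\nu'(B)>\eta|B|$. A compact subset of $V$ is covered by finitely many such arcs,
and in a minimal subcover no point lies in three of them. Hence
$|V|\le2\e/\eta$. Every $x$ which is not an atom and has
$\limsup_{r\to0}\nu(B(x,r))/2r>\eta$ lies in $V$. As $\e$ is arbitrary, these
points form a null set. Now take $\eta=1,\frac12,\frac13,\dots$
\end{proof}

\begin{lemma}\label{key}
Let $0<s<1$ and let $G_1,G_2,\dots\subset\Sone$ be open sets, each satisfying
\begin{equation}\label{large}
\limsup_{r\to0}\frac{|G_k\cap B(x,r)|^s}{r}>0\quad\text{for almost every }x.
\end{equation}
Then $\cH^s\bigl(\bigcap_kG_k\bigr)=\infty$.
\end{lemma}

\begin{proof}
Otherwise $\bigcap_kG_k$ has a cover as in \eqref{cover}. The set
$K=\Sone\setminus\bigcup_iU_i$ is compact and $|K|>0$. Place a mass $|U_i|^s$ at
both endpoints of each $U_i$, and let $\nu$ be the resulting finite measure. If
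$x\in K$, then every $U_i$ which meets $B(x,r)$ has an endpoint in $B(x,r)$. So
the inequality $(\sum a_i)^s\le\sum a_i^s$ and Lemma~\ref{atoms} give, for almost
every $x\in K$,
\begin{equation}\label{small}
|B(x,r)\setminus K|^s\le\sum_{U_i\cap B(x,r)\ne\emptyset}|U_i|^s
\le\nu(B(x,r))=o(r).
\end{equation}

Starting from $I_0=\Sone$ we choose closed arcs $I_k\subset I_{k-1}\cap G_k$ with
$|I_k\cap K|>0$. Since $|I_{k-1}\cap K|>0$, some $x\in K$ in the interior of
$I_{k-1}$ satisfies both \eqref{large} and \eqref{small}. Comparing the two, we
find an arc $B=B(x,r)\subset I_{k-1}$ with
\[
|G_k\cap B|>|B\setminus K|.
\]
Thus the open set $G_k\cap B$ meets $K$ in positive measure. It is a countable
union of closed arcs, so one of these can serve as $I_k$.

The nonempty compact sets $I_k\cap K$ decrease, and so have a common point. This
point lies in every $G_k$ and in no $U_i$, a contradiction.
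\end{proof}

Lemma~\ref{key} is a form of the mass transference principle with large
intersections; compare \cite[Theorems 2.4 and 2.5]{H}. The nesting is Baire's
argument. Estimates like \eqref{small} are known in real analysis under the name
of superdensity; see \cite{LMZ} for this notion and for Baire's argument in fine
topologies.

\subsection{The billiard map in a given direction}\label{billiard}
This subsection is used only in Section~\ref{sec4}. Let $Q$ be a generalized
parallelogram with angle $\alpha$, that is, a polygon whose sides have direction
$0$ or $\alpha$, where $\alpha/\pi\in(0,1)$ is irrational. Let $v$ be its number
of vertices and $L$ its perimeter. Let $X_\theta$ be the set of points of
$\partial Q$, other than vertices, at which the direction $\theta$ points into the
interior of $Q$. It consists of at most $v$ open intervals, on which we measure
length perpendicularly to $\theta$.

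The billiard map $T$ follows the ray from $x\in X_\theta$ to the next boundary
point and reflects its direction. If that point is a vertex, we call $x$ singular
and its orbit ends. There are at most $v$ singular points in $X_\theta$. The map
$T$ is injective, and it takes each interval of $X_\theta$ without singular points
isometrically onto an interval of $X_{-\theta}$ or of $X_{2\alpha-\theta}$.

Put $\theta_n=\theta-n\alpha$ for even $n$ and $\theta_n=(n+1)\alpha-\theta$ for odd
$n$. The directions $\theta_{j-1}$ and $\theta_j$ are exchanged by reflection in a
side of direction $0$ if $j$ is even, and of direction $\alpha$ if $j$ is odd.
They make the angles $\pm(\theta-j\alpha)$ with that side. Take disjoint copies of
the sets $X_{\theta_n}$, $n\in\Z$, and call the $n$th one level $n$. Then $T$ acts
injectively on their union and moves each nonsingular point to an adjacent level.
The points which have just passed from level $j-1$ to level $j$ have total length
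at most
\begin{equation}\label{gate}
L\,|\sin(\theta-j\alpha)|,
\end{equation}
and so do those which have just passed from level $j$ to level $j-1$.

If $N(Y,\e)$ is the least number of intervals of length $\e$ which cover $Y$, the
lower box dimension of $Y$ is
$\dim_{LB}Y=\liminf_{\e\to0}\log N(Y,\e)/\log(1/\e)$. It is at least $\dim_HY$.

\section{Number theoretic results}\label{sec3}

By a \emph{progression} we mean a set $P=\{b+jd: j=0,1,2,\dots\}$, where $b,d$ are
integers with $bd>0$. There are countably many progressions. A set of integers
which meets all of them contains infinitely many positive and infinitely many
negative members of every residue class.

\subsection{Approximation by a fixed rotation}
For $0\le l<m$ let $\cA(l,m)$ be the set of $t\in\Sone$ for which \eqref{main} has
infinitely many solutions $p\equiv l \pmod m$ of each sign.

\begin{theorem}\label{thmA}
Let $\omega$ be irrational and $\mu>1$. For every $m\ge1$,
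\[
\dim_H\bigcap_{l=0}^{m-1}\cA(l,m)=\frac1\mu ,
\]
and this set has infinite $\cH^{1/\mu}$--measure. Both statements remain true for
the intersection over all $m$.
\end{theorem}

The arithmetic we need is classical and goes back to Chebyshev.

\begin{lemma}\label{dirichlet}
Let $\omega$ be irrational, $t\in\Sone$, and $d$ a nonzero integer. There are
arbitrarily large $q$ such that, for every $c\in\Z$, one of the integers $p=c+jd$,
$0\le j<q$, satisfies $\|t+p\omega\|<2/q$. In particular every progression with
difference $d$ contains infinitely many $p$ with
\begin{equation}\label{cheb}
\|t+p\omega\|<\frac{5|d|}{|p|}.
\end{equation}
\end{lemma}

\begin{proof}
By Dirichlet's theorem there are reduced fractions $a/q$ with $q$ arbitrarily
large and $|d\omega-a/q|<q^{-2}$. The $q$ points $t+c\omega+ja/q$ are equally
spaced on $\Sone$, so one of them is within $1/q$ of $0$. It differs from
$t+(c+jd)\omega$ by less than $1/q$. For a progression starting at $b$, take
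$q\ge2|b|$ and $c=b+qd$. Then $q\le|p|\le\frac52q|d|$, which gives \eqref{cheb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
For every $n$ the arcs $B(-p\omega,|p|^{-\mu})$ with $|p|\ge n$ cover $\cA(l,m)$.
Since $\sum_{p\ne0}|p|^{-\mu s}$ converges for $s>1/\mu$, the dimension is at most
$1/\mu$.

For the lower bound associate to each progression $P$ the open set
\[
G_P=\bigcup_{p\in P}B(-p\omega,|p|^{-\mu}).
\]
Then $\bigcap_PG_P$ is contained in every $\cA(l,m)$. Fix $P$, with difference
$d$, and any $t\in\Sone$. If $p\in P$ satisfies \eqref{cheb} and $r=6|d|/|p|$, then
$B(t,r)$ contains $B(-p\omega,|p|^{-\mu})$, and so
\[
|G_P\cap B(t,r)|^{1/\mu}\ge\frac1{|p|}=\frac r{6|d|}.
\]
By Lemma~\ref{dirichlet} this happens for arbitrarily small $r$. Lemma~\ref{key}
now gives $\cH^{1/\mu}(\bigcap_PG_P)=\infty$.
\end{proof}

\subsection{Jarn\'ik's theorem}
Now fix $t$, and let $\cB(l,m)$ be the set of $\omega\in\Sone$ for which
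\eqref{main} has infinitely many solutions $p\equiv l\pmod m$ of each sign.

\begin{theorem}\label{thmB}
Let $t\in\Sone$ and $\mu>1$. For every $m\ge1$,
\[
\dim_H\bigcap_{l=0}^{m-1}\cB(l,m)=\frac2{1+\mu},
\]
and this set has infinite $\cH^{2/(1+\mu)}$--measure. Both statements remain true
for the intersection over all $m$.
\end{theorem}

\begin{proof}
For given $p$, the $\omega$ satisfying \eqref{main} form $|p|$ arcs of radius
$|p|^{-1-\mu}$, centered at the solutions of $t+p\omega=0$ in $\Sone$. The series
$\sum_{p\ne0}|p|^{1-(1+\mu)s}$ converges for $s>2/(1+\mu)$, which gives the upper
bound.

Let $G_P$ now be the union of these arcs over $p\in P$. If $\omega$ is irrational
and $p\in P$ satisfies \eqref{cheb}, then one of the centers is within $5|d|/p^2$ of
$\omega$. With $r=6|d|/p^2$ we get
\[
|G_P\cap B(\omega,r)|^{2/(1+\mu)}\ge\frac1{p^2}=\frac r{6|d|}.
\]
Thus Lemma~\ref{key} applies with $s=2/(1+\mu)$, and $\bigcap_PG_P$ is contained in
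every $\cB(l,m)$.
\end{proof}

An open set satisfying \eqref{large} is dense. Hence the sets in both theorems
are also residual, and in particular have box dimension $1$.

\section{Billiard results}\label{sec4}

\subsection{Recurrence in every direction}
We use the notation of Section~\ref{billiard} and put $t=\theta/\pi$,
$\omega=\alpha/\pi$. Let $F_\theta$ consist of the points of $X_\theta$ whose orbit
never has direction $\theta$ again, including those whose orbit ends in a vertex
first. The following is \cite[Theorem 4.1]{ST}.

\begin{theorem}\label{thmF}
In every generalized parallelogram $\dim_{LB}F_\theta\le1/2$ for all $\theta$.
\end{theorem}

Apart from at most $v$ singular points, $F_\theta$ is the union of the sets
$F^+_\theta$ and $F^-_\theta$ of its points whose first step is to level $1$ and to
level $-1$ respectively. We cover these by the method of
\cite[Lemma 4.3]{ST}, which originates in \cite{GT}.

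\begin{lemma}\label{count}
There is a constant $C=C(Q)$ such that for all $j\ge1$ and $\e>0$
\[
N(F_\theta^\pm,\e)\le C\bigl(j+\e^{-1}\|t\mp j\omega\|\bigr).
\]
\end{lemma}

\begin{proof}
The nonsingular points of level $0$ which step to level $1$ form a union $Y$ of at
most $2v$ open intervals. Stop the orbit of $x\in Y$ at the first time
$\tau(x)\in[1,\infty]$ at which it is singular or lies on level $0$ or $j$. The
points $T^nx$ with $x\in Y$ and $1\le n\le\tau(x)$ are all distinct. Indeed, if two
of them satisfy $T^ax=T^by$ with $a\ge b$, then $T^{a-b}x=y$ is on level $0$, and
$a-b<\tau(x)$ forces $a=b$ and $x=y$.

Hence at most $v(j+1)$ points of $Y$ are stopped at a singular point. Removing
them leaves at most $v(j+3)$ open intervals. By induction on time, each of these
moves isometrically as a single interval until all its points stop together. It
does stop, because its images are disjoint and the levels $0,\dots,j$ have finite
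total length. The intervals which stop on level $0$ do not meet $F^+_\theta$. The
others have disjoint images on arrival at level $j$, so by \eqref{gate} their
total length is at most $\pi L\|t-j\omega\|$. An interval of length $\lambda$ is
covered by at most $1+\lambda/\e$ intervals of length $\e$. Summing, and adding the
removed points, gives the bound for $F^+_\theta$. For $F^-_\theta$ stop on the
levels $0$ and $-j-1$ instead.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmF}]
Apply Lemma~\ref{dirichlet} with $d=1$, and with $c=-q$ and $c=1$. For arbitrarily
large $q$ it gives $j,j'\in\{1,\dots,q\}$ with $\|t-j\omega\|<2/q$ and
$\|t+j'\omega\|<2/q$. Lemma~\ref{count} then yields
$N(F_\theta,q^{-2})\le6Cq+v$.
\end{proof}

\subsection{Stronger recurrence in well approximable directions}
Call the pair $(\theta,\alpha)$ \emph{$s$--recurrent} if in every generalized
parallelogram with angle $\alpha$ both $F_\theta^+$ and $F_\theta^-$ have lower box
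dimension at most $s$. In that case $\dim_HF_\theta\le s$.

\begin{corollary}
Let $0<s<1/2$. For fixed $\alpha$, the directions $\theta$ for which
$(\theta,\alpha)$ is $s$--recurrent form a residual set of Hausdorff dimension at
least $s/(1-s)$. For fixed $\theta$, the angles $\alpha$ with this property form a
residual set of Hausdorff dimension at least $2s$.
\end{corollary}

\begin{proof}
Let $\mu=(1-s)/s$, and suppose that \eqref{main} has infinitely many solutions of
each sign. Lemma~\ref{count} gives $N(F_\theta^\pm,j^{-1-\mu})\le2Cj$ whenever
$p=\mp j$ is a solution, so $(\theta,\alpha)$ is $s$--recurrent. Now apply
Theorems~\ref{thmA} and \ref{thmB} and the remark which follows them.
\end{proof}

In \cite[Theorems 4.4, 4.6 and 4.7]{ST} the corresponding bounds are stated for
$\dim_{LB}F_\theta$ itself. We do not claim that form. The lower box dimension of
a union can exceed that of both parts, and here, unlike in Theorem~\ref{thmF},
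the good scales for $F^+_\theta$ and $F^-_\theta$ need not coincide.

\end{document}
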